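\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CC{{\mathbb C}}
\newcommand\KK{{\mathbb K}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\bx{\mathbf x}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
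\newtheorem{definition}[theorem]{Definition}

\title{K3 Polytopes and the Tropical Moduli of Quartic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A K3 polytope is the bounded region of a smooth tropical quartic surface.
We show that $22$ of its support numbers locate the surface in the tropical moduli space of
quartics, and that the points obtained in this way are dense in a proper subcone given by $46$ inequalities.
We decide which quartic K3 surfaces over the Puiseux series have a bounded region in some coordinates,
and we give these surfaces a unique normal form. The proofs use a uniformization of the quartics
near four planes by Weyl orbit sums of an indefinite root system.
\end{abstract}
\maketitle

\section{Introduction}

A smooth tropical cubic curve encloses a polygon, and this polygon carries the tropical moduli of the curve.
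Katz, Markwig and Markwig \cite{KMM} proved that its lattice perimeter is $-\val(j)$.
Chan and Sturmfels \cite{CS} proved a converse: every plane cubic with $\val(j)<0$ has linear coordinates
in which it tropicalizes to a smooth honeycomb. In higher genus, smooth tropical plane curves cover only part of
the tropical moduli space. Describing that part is a problem of Schottky type~\cite{BJMS}.

Balletti, Panizzut and Sturmfels \cite{BPS} moved one dimension up. They named the bounded region of a smooth
tropical quartic surface a \emph{K3 polytope}, enumerated more than $36$ million of these polytopes,
and showed that the associated general quartics are stable. The goal they set was to make K3 polytopes do for
the tropical moduli of quartic surfaces what the polygon does for cubics. This article carries out that program.

We work over the field $\KK$ of convergent complex Puiseux series in $t$. A \emph{quartic K3 surface} is a quartic
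with at most rational double points. When such a surface is maximally degenerate, the role of $-\val(j)$
is taken by the monodromy invariant of Friedman and Scattone \cite{FS}. This is a vector in a Lorentzian space of
dimension $19$, defined up to an arithmetic group. We call it the \emph{tropical period}.
The space in which it lives is the \emph{tropical moduli space} of quartics; compare \cite{AET,OO}.

This space has a concrete model. Let $E$ be the set of the $22$ quartic monomials in $x,y,z,w$ that
involve at most two variables. We identify a monomial with its exponent vector minus $(1,1,1,1)$.
The points of $E$ subdivide the edges of a tetrahedron, and we write $m\sim n$ for neighbors in the resulting graph.
For $\lambda\in\RR^E$, with coordinates $\lambda_m=\lambda(m)$, put
\[
r_m(\lambda)\,=\,\sum_{n\sim m}\lambda_n-2\lambda_m \qquad\text{and}\qquad
\lambda^2\,=\,\sum_{m\in E}\lambda_m\, r_m(\lambda).
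\]
We consider $\lambda$ modulo linear functions of $m$. Let $\cK$ be the $19$-dimensional cone defined by
\begin{equation}\label{eq:K}
r_m(\lambda)\ge0,\qquad \lambda(x^2y^2)+\lambda(z^2w^2)\ge0,\qquad
\lambda(x^3y)+\lambda(y^2z^2)+\lambda(zw^3)\ge0
\end{equation}
and their images under $S_4$. These $22+3+12$ inequalities describe the Coxeter chamber found by
Vinberg and Kaplinskaya \cite{VK}, and the tropical moduli space is $\{\lambda\in\cK:\lambda^2>0\}/S_4$
(Proposition~\ref{prop:chamber}).
The \emph{support vector} $\lambda_Q\in\RR^E$ of a polytope $Q$ has the coordinates
$\lambda_Q(m)=-\min_{\xi\in Q}\langle m,\xi\rangle$. We write $\Area(Q)$ for the sum of the normalized lattice
areas of its facets.

Our first result is a period formula, a Torelli theorem and a Schottky theorem for K3 polytopes.

\begin{theorem}\label{thm:1}
K3 polytopes represent quartic surfaces in their tropical moduli space as follows.
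\begin{enumerate}[(a)]
\item If a quartic over $\KK$ has a smooth tropicalization with K3 polytope $Q$, then it is a maximally
degenerate quartic K3 surface. Its tropical period is $\lambda_Q$, and $\lambda_Q^2=\Area(Q)$.
\item Two such quartics have the same tropical period if and only if, after a translation and a permutation of the
coordinates, their K3 polytopes have the same supporting planes in the $22$ directions $E$.
\item The closure of the set of support vectors of K3 polytopes is the cone $\cS\subsetneq\cK$ defined by
\begin{equation}\label{eq:S}
r_m(\lambda)\ge0,\qquad \lambda(x^2y^2)\le\lambda(x^3z)+\lambda(y^3w),\qquad
\lambda(x^4)\le2\lambda(x^3y)+\lambda(z^2w^2)
\end{equation}
and their images under $S_4$. These are $22+12+12$ inequalities.
\item Let $X$ be a quartic K3 surface over $\KK$ whose tropical period $\lambda$ is in the interior of $\cS$.
There are rational K3 polytopes with $64$ vertices and support vector $\lambda$. Each of them comes from a
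smooth tropicalization of $X$ in suitable linear coordinates.
\end{enumerate}
\end{theorem}

For polytopes with $64$ vertices, the formula in (a) is essentially known from mirror symmetry.
See Iritani \cite{Iri} and, in tropical terms, Yamamoto \cite{Yam}; related period integrals were computed by
Ruddat and Siebert \cite{RS}. We reprove that case in the integral form that we need
(Proposition~\ref{prop:test}). Those works start from a toric degeneration and compute its periods. Part (d) goes in the
opposite direction. Alexeev, Engel and Thompson \cite{AET} used a Coxeter chamber to describe
all degenerations of K3 surfaces of degree two. Their integral-affine spheres are abstract, while
our question concerns surfaces in three-space.

Our second result drops the smoothness of the tropicalization. It is an analogue for quartics of Tate's normal
form of an elliptic curve. For $\lambda\in\RR^E$ let
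$Q_\lambda=\{\xi:\langle m,\xi\rangle\ge-\lambda_m\text{ for all }m\in E\}$.

\begin{theorem}\label{thm:2}
For a quartic K3 surface $X$ over $\KK$, the following are equivalent:
\begin{enumerate}[(i)]
\item In some linear coordinates, the tropicalization of $X$ has a bounded region.
\item $X$ is maximally degenerate, and its tropical period $\lambda\in\cK$ satisfies $\dim Q_\lambda=3$.
\item In some linear coordinates, $X$ is defined by a \emph{Tate form}. This is the sum of $xyzw$ and a linear
combination of the $22$ monomials in $E$ with coefficients of positive valuation.
\end{enumerate}
The Tate form is unique up to permuting and scaling the variables. Up to translation and permutation, its bounded
region is $Q_\lambda$, and this polytope contains the bounded region of $X$ in any other linear coordinates.
\end{theorem}

Two features have no counterpart for cubic curves. Over one open subset of the tropical moduli space, the quartics
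have a bounded region but never a K3 polytope. Over another, they have no bounded region in any linear coordinates
(Example~\ref{ex:outside}). For plane quartics that degenerate to four lines, a characterization in the spirit of
Theorem~\ref{thm:2} is due to Chan and Jiradilok \cite{CJ}.

The polyhedral part of the proofs is in Section~\ref{sec:walls}. In Section~\ref{sec:planes} we show, by means of a
plurisubharmonic function, that the linear monodromy of the quartics near $xyzw$ lies in the Weyl group of the graph
$E$. In Section~\ref{sec:tate} we deduce that the $22$ fundamental orbit sums of this group are local coordinates on
the space of Tate forms (Theorem~\ref{thm:unif}). The idea of using such orbit sums as coordinates on a
deformation space is due to Looijenga \cite{Loo80,Loo81}, who applied it to cusp singularities.
Section~\ref{sec:proofs} completes the proofs.

\section{An invitation to tropical periods}\label{sec:periods}

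Let $M=\{m\in\ZZ^4:m_x+m_y+m_z+m_w=0\}$ be the character lattice of the dense torus $T\subset\PP^3$.
Let $\Delta\subset M_\RR$ be the tetrahedron on which all four coordinates are at least $-1$. Its only interior lattice
point is $0$, and we write $A$ for the set of the $34$ others. The subset $E\subset A$ consists of the points on edges.
Up to a scalar, a quartic that contains the monomial $xyzw$ has the form
\[
f_c\,=\,xyzw\cdot g_c,\qquad\text{where}\quad g_c\,=\,1+\sum_{m\in A}c_m\bx^m .
\]
We set $X_c=V(f_c)$. For $c\in\KK^A$ and $\nu=\val(c)$, the tropical surface is the corner locus of
\[
F(\xi)=\min\bigl\{0,\ \nu_m+\langle m,\xi\rangle\ (m\in A)\bigr\}.
\]
It is \emph{smooth} if the dual subdivision of the Newton polytope is a unimodular triangulation. The only region
that can be bounded is
$Q_\nu=\{\xi:\langle m,\xi\rangle\ge-\nu_m\text{ for all }m\in A\}$.
Scaling the variables translates $Q_\nu$. So if $Q_\nu$ has interior points, we may assume that all $\nu_m$ are
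positive. This means that $X_c$ tends to the four coordinate planes as $t\to0$.

We next recall the periods of a complex quartic K3 surface; see \cite{LO,Sca,Shah}. Cohomology is taken on the
minimal resolution. The orthogonal complement of the hyperplane class $H$ is the lattice
$\Lambda\simeq U^2\oplus E_8^2\oplus\langle-4\rangle$, where root lattices are negative definite.
The holomorphic two-form gives a class $\omega\in\Lambda_\CC$. Let $\cF_4$ be the quotient of the period domain by
$O(\Lambda)$. Quartic K3 surfaces are stable. The period map identifies the open set that they form in the GIT quotient
with the complement in $\cF_4$ of the hyperelliptic and unigonal divisors.

Each primitive isotropic vector $\delta\in\Lambda$ lies in a hyperbolic plane $\langle\delta,\delta'\rangle$. Hence
$\Lambda=U\oplus N_\delta$, where $N_\delta\simeq\delta^\perp/\delta\simeq U\oplus E_8^2\oplus\langle-4\rangle$.
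We can write
\begin{equation}\label{eq:tube}
\frac{\omega}{\omega\cdot\delta}\,=\,\delta'+\tau-\tfrac12\tau^2\delta\quad\text{with }\tau\in N_\delta\otimes\CC,
\qquad\text{and then}\qquad
\frac{\omega\cdot\overline\omega}{|\omega\cdot\delta|^2}\,=\,2(\im\tau)^2 .
\end{equation}
The \emph{positive cone} is the component of $\{v^2>0\}$ that contains $\im\tau$. The stabilizer of $\delta$ is
$N_\delta\rtimes O(N_\delta)$, acting on $\tau$ by affine maps. The subgroup of $O(N_\delta)$ that preserves the positive
cone is $O^+(N_\delta)$. For $\mu\in N_\delta^*$ we put $q^\mu=e^{2\pi i\,\mu\cdot\tau}$.

A quartic K3 surface over $\KK$ is a family $X_t$ over a small punctured disc, after a finite base change.
We make such base changes freely, keeping $\val(t)=1$. Throughout, $L=-\log|t|$.

\begin{lemma}\label{lem:arc}
Let $\delta$ be a primitive isotropic class that is fixed by the monodromy of $X_t$. There is a rational vector $\lambda$
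in the closed positive cone such that
\[
\tau(t)\,=\,\lambda\,\frac{\log t}{2\pi i}+\tau_0(t),\qquad\qquad
\frac{\omega\cdot\overline\omega}{|\omega\cdot\delta|^2}\,=\,\bigl(\lambda^2+o(1)\bigr)\frac{L^2}{2\pi^2},
\]
where $\tau_0$ is holomorphic at $0$ in a root of $t$. If $\lambda^2>0$, then $\delta$ is unique up to sign.
\end{lemma}

\begin{proof}
After a base change the monodromy is unipotent. By \cite{FS}, its logarithm has the form
$v\mapsto(v\cdot\delta_0)\lambda_0-(v\cdot\lambda_0)\delta_0$, with $\delta_0^2=\delta_0\cdot\lambda_0=0$ and
$\lambda_0^2\ge0$. If this map is nonzero, then the isotropic vectors in its kernel lie in the span of $\delta_0$
and $\lambda_0$, and they are multiples of $\delta_0$ when $\lambda_0^2>0$. So we may take $\delta_0=\delta$, and the
monodromy acts on $\tau$ by a translation. For $\mu$ in the positive cone, $q^\mu$ is then a bounded holomorphic function
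without zeros on the punctured disc. It is therefore a nonnegative power of $t$ times a unit.
This gives the first formula, and \eqref{eq:tube} gives the second.
\end{proof}

\begin{definition}
The surface $X$ is \emph{maximally degenerate} if, after a base change, there is a class $\delta$ as above with
$\lambda^2>0$. Its \emph{tropical period} is the class of $\lambda$ in the \emph{tropical moduli space}, which is the
positive cone modulo $O^+(N_\delta)$.
\end{definition}

Every rational point $\lambda$ is the tropical period of a smooth quartic over $\KK$. Indeed, for general constant
$\tau_0$, the arc in Lemma~\ref{lem:arc} lies in none of the nodal, hyperelliptic and unigonal divisors. It extends to the
Baily--Borel compactification of $\cF_4$, so it is a $\KK$-point of the moduli space of smooth quartics.

\begin{example}
The K3 polytope with $64$ vertices shown in \cite[Section 2]{BPS} has support numbers $14$, $12$, $11$ at the monomials of
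types $x^4$, $x^3y$, $x^2y^2$. The corresponding values of $r_m$ are $8$, $1$, $2$. By Theorem~\ref{thm:1}, these support
numbers form the tropical period of each quartic with that tropicalization, and
$\lambda^2=4\cdot14\cdot8+12\cdot12\cdot1+6\cdot11\cdot2=724$ is the area of the polytope.
\end{example}

\section{The search for the walls}\label{sec:walls}

This section is combinatorial. We build a lattice from the graph $E$, identify its Coxeter chamber with $\cK$,
and then find the support vectors of polytopes inside that chamber.

\subsection{The lattice of the tetrahedron}
Give $\ZZ^E$ the symmetric bilinear form with $e_m^2=-2$, with $e_m\cdot e_n=1$ for $m\sim n$, and with all other
products zero. Then $\lambda\cdot e_m=r_m(\lambda)$. This is the intersection form of $22$ rational curves on the mirror
quartic, whose Picard lattice is described in \cite{Dol}. We regard $M^*$ as the sublattice of linear functions in
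$\ZZ^E$, and we set $N=\ZZ^E/M^*$.

\begin{lemma}\label{lem:lattice}
The radical of the form is $M^*$. The lattice $N$ is even, of signature $(1,18)$ and discriminant $4$.
\end{lemma}

\begin{proof}
Each $m\in E$ is half the sum of its neighbors, so $M^*$ lies in the radical. It is saturated because $E$ generates $M$.
The $18$ points that are not vertices of $\Delta$ span the root lattice $A_3^6$. The all-one vector $\one$ is orthogonal to
it, and $\one^2=4$. This determines the radical and the signature. A linear function given by $\xi\in\ZZ^4$ takes the
values $4\xi_i-\sum_j\xi_j$ at the vertices. Hence $N/(A_3^6\oplus\ZZ\one)=(\ZZ/4)^4/(1,1,1,1)$ has order $4^3$,
and the discriminant is $4^7/4^6$.
\end{proof}

The dual lattice $N^*$ consists of the \emph{relations} $\ell=(\ell_m)$, that is, the integer vectors with
$\sum\ell_m m=0$. Here $\ell\cdot\lambda=\sum\ell_m\lambda_m$. The \emph{degree} of $\ell$ is $\ell\cdot\one=\sum\ell_m$.
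For an edge $e$ of $\Delta$, let $\ell_e\in\ZZ^3$ list the entries of $\ell$ at the three inner points of $e$.
The orthogonal decomposition in the proof above gives
\begin{equation}\label{eq:product}
\ell\cdot\ell'\,=\,\frac14\deg\ell\,\deg\ell'\,-\,\frac14\sum_e\ell_e^{\,t}
\begin{pmatrix}3&2&1\\2&4&2\\1&2&3\end{pmatrix}\ell'_e .
\end{equation}
We denote the three two-term relations in \eqref{eq:K} by $h$, and the twelve three-term relations by $u$.
From \eqref{eq:product} we get $h^2=-1$, $u^2=-1/4$, and $h\cdot h'=1$ for $h\ne h'$.
Thus $u$ generates $N^*/N\simeq\ZZ/4$. The vectors of integer square in $N^*$ form the odd unimodular lattice
$I=N+2N^*$ of signature $(1,18)$. Its even sublattice is $N$, so $O(N)=O(I)$.

The $19$ vectors $e_m$ orthogonal to a given $u$ form a chain of $17$ nodes, with one more node attached to the third node
from each end. This is the Coxeter diagram of the unimodular lattice $U\oplus E_8^2$, and these vectors span that lattice
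\cite{Vin}. By Lemma~\ref{lem:lattice}, we conclude that $N\simeq U\oplus E_8^2\oplus\langle-4\rangle\simeq N_\delta$.

\subsection{The Vinberg--Kaplinskaya chamber}
The \emph{roots} of $I$ are its vectors of square $-2$ (\emph{long}) or $-1$ (\emph{short}). Their mirrors cut the
positive cone, which we take to contain $\one$, into chambers. Vinberg and Kaplinskaya proved that such a chamber has
finite hyperbolic volume and exactly $37$ walls; see \cite{VK} and \cite[Chapter 28]{CoS}. We now match their chamber
with our coordinates.

\begin{proposition}\label{prop:chamber}
The cone $\cK$ is a closed chamber, and its stabilizer in $O^+(N)$ is $S_4$. Hence the tropical moduli space is
$\{\lambda\in\cK:\lambda^2>0\}/S_4$.
\end{proposition}

\begin{proof}
We run Vinberg's algorithm \cite{Vin} from the vector $\one$. It starts with a basis of the roots of degree zero. It then
goes through the roots $\alpha$ of positive degree in order of increasing $\deg\alpha/\sqrt{-\alpha^2}$, and accepts those
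whose products with all previously accepted roots are nonnegative. The accepted roots are the simple roots of a chamber.

A relation $\ell$ of degree zero lies in $(A_3^*)^6$. Reduce the equation $\sum\ell_m(m+(1,1,1,1))=0$ modulo $4$.
It says that the class of $\ell$ in $(A_3^*/A_3)^6$ is a $\ZZ/4$-valued flow on the edge graph of $\Delta$. A nonzero flow
uses at least three edges, and then $\ell^2\le-9/4$. So the roots of degree zero are those of $A_3^6$, and we start
with its $18$ basis vectors $e_m$. The other four $e_m$ are long and have degree one, so they come next.
Every later simple root is a relation with nonnegative entries. Such a relation has degree at least $2$, with equality
only for the three $h$. Since $2<3/\sqrt2$, these three roots are accepted.

Now fix $u$. The short root $2u$ is positive, so it is a nonnegative combination of simple roots. Hence some simple root
$\beta$ has $\beta\cdot u<0$. It is none of the $e_m$, so $\beta\cdot e_m\ge0$ for all $m$. Write $\beta=\beta_0+ku$ with
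$\beta_0\in u^\perp$ and $k>0$. Then $\beta_0$ lies in the chamber of $U\oplus E_8^2$ cut out by the $19$ roots
$e_m\in u^\perp$. That chamber has finite volume \cite{Vin}, so it is contained in its dual cone. Thus $\beta_0$ is a
nonnegative combination of the $e_m$. A simple root spans an extremal ray of the cone of positive roots, and therefore
$\beta=2u$.

We have found $37$ simple roots, so there are no others. The stabilizer of $\cK$ permutes the $22$ long simple roots,
which span $N$. It is thus the automorphism group $S_4$ of the graph $E$.
\end{proof}

Let $W$ be the Coxeter group generated by the reflections in the $22$ roots $e_m$. Remove all short mirrors from the positive
cone, and let $\Omega$ be the component that contains the interior of $\cK$. It is an open convex cone. Any two chambers in
$\Omega$ are joined by a gallery that crosses only long mirrors. Hence these chambers are the $W$-translates of $\cK$, and
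$W$ is the stabilizer of $\Omega$ in the reflection group of $I$.

A vector $\lambda\in\cK$ lies in $\Omega$ when $\lambda^2$ and all $h\cdot\lambda$ and $u\cdot\lambda$ are positive. This
holds if $\lambda$ has a representative with positive entries. For $\lambda\in\cK\cap\Omega$, the set
\[
J(\lambda)\,=\,\{m\in E:r_m(\lambda)=0\}
\]
is the Dynkin diagram of the finite root system orthogonal to $\lambda$. In particular, our form is negative definite on
$\RR^{J(\lambda)}$.

\subsection{Polytopes with 34 facets}
The following property of $\Delta$ lets us treat all K3 polytopes at once, whatever their Newton polytope.

\begin{lemma}\label{lem:cone}
If a cone $\sigma$ is generated by points of $A$, then $\sigma\cap\Delta$ is a lattice polytope.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem we may assume that $\sigma$ is simplicial. Consider a vertex of $\sigma\cap\Delta$ other than $0$,
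the generators of $\sigma$, and the vertices of $\Delta$. It is a point $sn+s'n'$, with $s,s'>0$ and $n,n'\in A$, at which
the span of $n,n'$ crosses an edge of $\Delta$ transversally. Say the edge is $m_z=m_w=-1$. The vectors $(n_z,n_w)$ and
$(n'_z,n'_w)$ are then independent, and $(-1,-1)$ is a positive combination of them. So, in some order, they are $(-1,d)$ and
$(d',-1)$ with $d,d'\ge0$. The equations $s=1+s'd'$ and $s'=1+sd$ force $dd'=0$. Up to symmetry we have
\begin{equation}\label{eq:cross}
(n_z,n_w)=(-1,d),\qquad(n'_z,n'_w)=(0,-1),\qquad s=1,\qquad s'=1+d .
\end{equation}
Thus the vertex is a lattice point.
\end{proof}

Let $\cC\subset\RR^A$ be the closed convex cone of restrictions to $A$ of support functions of nonempty compact convex sets.
It has nonempty interior, because the polytope with normals $A$ circumscribed about a ball has $34$ facets.
If $\nu$ is an interior point of $\cC$, then $Q_\nu$ contains a ball and grows when any $\nu_m$ is increased.
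So it has $34$ facets.

\begin{lemma}\label{lem:34}
Suppose that $Q_\nu$ has $34$ facets. Each maximal cone of its normal fan is the cone over a unimodular triangle or a unit
parallelogram in a facet of $\Delta$, and each parallelogram has a vertex outside $E$. If $Q_\nu$ is simple, then $\nu$
defines a smooth tropical surface, and $Q_\nu$ is a K3 polytope with $64$ vertices.
\end{lemma}

\begin{proof}
Let $\sigma$ be a maximal normal cone. Each point of $A\cap\sigma$ spans an extremal ray of $\sigma$.
By Lemma~\ref{lem:cone} we can cut $\sigma\cap\partial\Delta$ into unimodular triangles. If they are not all in one facet,
then two of them, $mnn'$ and $mnn''$, meet along an edge of $\Delta$. The equation of either facet shows that
\begin{equation}\label{eq:fold}
n'+n''\,=\,am+bn\qquad\text{with}\quad a,b\in\ZZ\quad\text{and}\quad a+b=1 .
\end{equation}
Say $b\le0$. Then $m$ is not extremal, a contradiction. So $\sigma\cap\partial\Delta$ is a lattice polygon whose only lattice
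points are its vertices. It is a unimodular triangle or a unit parallelogram.

If all vertices of a parallelogram were in $E$, then two of them would lie on the same side of the facet. The other two would be
consecutive lattice points on the adjacent parallel line. But the two points of $E$ on that line are at distance three.
If $Q_\nu$ is simple, then $\nu$ induces the triangulation of $\Delta$ by the $64$ unimodular tetrahedra $\sigma\cap\Delta$.
\end{proof}

\begin{proposition}\label{prop:area}
Every $3$-polytope $Q$ with inner facet normals in $A$ satisfies $\Area(Q)=\lambda_Q^2$.
\end{proposition}

\begin{proof}
We have $Q=Q_\nu$ for some $\nu\in\cC$. By continuity we may assume that $Q$ is simple with $34$ facets.
Its toric variety $Y$ is smooth, by Lemma~\ref{lem:34}. With $D_m$ the toric divisors,
\[
\Area(Q)\,=\,\sum_{m,n\in A}k_{mn}\nu_m\nu_n,\qquad\text{where}\quad k_{mn}=-K_Y\cdot D_m\cdot D_n .
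\]
Let $m\ne n$ span a cone of the fan, with wall relation $n'+n''=am+bn$. Then $k_{mn}=2-a-b$. This is $0$ if the four points
lie in one facet of $\Delta$. Otherwise $m\sim n$, and $k_{mn}=1$ by \eqref{eq:fold}. Finally, the relation
$\sum_n k_{mn}\,n=0$ gives $k_{mm}=-2$ for $m\in E$, and $k_{mm}=0$ for $m\notin E$.
\end{proof}

\subsection{The Schottky cone}

\begin{proposition}\label{prop:schottky}
The image of $\cC$ in $\RR^E$ is the cone $\cS$ defined by \eqref{eq:S}, and $\cS\subseteq\cK$. Every rational interior point of
$\cS$ is the support vector of a rational K3 polytope with $64$ vertices.
\end{proposition}

\begin{proof}
The image $\cS'$ consists of all $\lambda$ that are the support vector of $Q_\lambda$. It is a closed convex cone with
nonempty interior. Support functions are sublinear, so they satisfy \eqref{eq:K} and \eqref{eq:S}.
Let $\lambda\in\cS'$ satisfy all inequalities \eqref{eq:S} strictly. We claim that $Q_\lambda$ is a $3$-polytope with $22$
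facets. Given this, $\cS'$ meets the interior of $\cS$ in a nonempty open and closed subset, so $\cS'=\cS$.

The normal cones of $Q_\lambda$ are generated by points of $E$, and $\lambda$ is linear on each of them. If some $m\in E$ were
interior to a three-dimensional normal cone, then that cone would contain the neighbors of $m$, by Lemma~\ref{lem:cone}.
This would give $r_m(\lambda)=0$. In particular, $Q_\lambda$ is not a point or a segment. If it were a polygon, then its normal
line would contain two opposite points of $E$. Up to symmetry, this gives $\lambda(x^2y^2)+\lambda(z^2w^2)=0$. But the left side is the
sum of the positive numbers $r_{x^3y}(\lambda)$ and $2\lambda(x^3y)+\lambda(z^2w^2)-\lambda(x^4)$. So $\dim Q_\lambda=3$.

Suppose that $m\in E$ is not a facet normal, and say $m_z=m_w=-1$. Then $m=sn+s'n'$ with $s,s'>0$, where $n,n'\in E$ generate
the normal cone of an edge. First assume that their span crosses the edge of $\Delta$ transversally. By \eqref{eq:cross} we may
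take $n'=x^3z=(2,-1,0,-1)$ and $n=m-(1+d)n'$. Since $n_y,n_w\ge0$, we need $n_x=-1$, so $m_x=1+2d$. Hence
\[
(m,n)=(x^2y^2,\,y^3w)\ \text{ with }d=0,\qquad\text{or}\qquad(m,n)=(x^4,\,y^2w^2)\ \text{ with }d=1 .
\]
In both cases equality holds in \eqref{eq:S}. Otherwise $n$ and $n'$ lie in the plane $m_z=m_w$, whose only point of $E$
off the edge is $z^2w^2$. If both lie on the edge, then $r_m(\lambda)=0$. If $n'=z^2w^2$, then $(m,n)=(x^4,x^3y)$ up to symmetry,
and again equality holds in \eqref{eq:S}. This proves the claim.

The interior of $\cC$ maps onto the interior of $\cS$, with fibers open in $\RR^{A\setminus E}$. By Lemma~\ref{lem:34}, the
polytopes in a fiber that are not simple lie in finitely many affine hyperplanes. We choose a rational point outside them.
\end{proof}

\begin{example}\label{ex:outside}
Let $\lambda$ equal $1$ at the six inner points of the edges $xy$ and $zw$, and $4$ at the other points of $E$. This is a
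positive vector in $\cK$, so $\dim Q_\lambda=3$. It violates the last inequality in \eqref{eq:S}.

Next define $\lambda$ by its values along the six edges, read from the first variable to the second:
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$xy$ & $24,\ 12,\ 0,\ -3,\ 0$ & $yz$ & $0,\ 3,\ 6,\ 9,\ 12$\\
$xz$ & $24,\ 21,\ 18,\ 15,\ 12$ & $yw$ & $0,\ 0,\ 0,\ 0,\ 0$\\
$xw$ & $24,\ 16,\ 8,\ 0,\ 0$ & $zw$ & $12,\ 0,\ 0,\ 0,\ 0$\\
\hline
\end{tabular}
\end{center}
This vector satisfies \eqref{eq:K}. The identity $(xw^3)^2(xy^3)(z^3w)^3(x^2y^2)^3=(xyzw)^9$ is a nonnegative relation
$\ell$ with $\ell\cdot\lambda=-3$. Hence $Q_\lambda$ is empty. In both examples, the stated properties persist on a
neighborhood of $\lambda$ in $\cK$.
\end{example}

\section{Quartics near four planes}\label{sec:planes}

We now turn to complex surfaces. Let $\omega_c$ be the residue on $X_c$ of $(2\pi i)^{-2}\,d\log\bx/g_c$, where $d\log\bx$ is the
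invariant three-form on $T$ given by a basis of $M$. It generates the dualizing sheaf of $X_c$.
Our first estimate is of the kind studied in \cite{BJ}. We give a direct proof.

\begin{lemma}\label{lem:volume}
Let $c\in\KK^A$ have a smooth tropicalization with K3 polytope $Q$. Then $X_c$ is a quartic K3 surface, and
\[
\int_{X_{c(t)}}\omega_c\wedge\overline{\omega_c}\,=\,\bigl(\Area(Q)+o(1)\bigr)\frac{L^2}{2\pi^2}.
\]
\end{lemma}

\begin{proof}
Put $c_0=1$ and $\nu=\val(c)$. There is $\kappa>0$ with $F(\xi)\le-\kappa\dist(\xi,Q)$. There is also $\eta>0$ such that, for
every $\xi$, the points $m$ with $\nu_m+\langle m,\xi\rangle\le F(\xi)+\eta$ lie in one tetrahedron of the triangulation. This
holds because a positive piecewise linear function with finitely many pieces has a positive minimum.

Let $t$ be small, let $\bx\in X_{c(t)}\cap T$, and put $\xi=-\log|\bx|/L$. The two largest terms of $g_c(\bx)$ differ in absolute value by a
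factor of at most $34$. Label the vertices of the tetrahedron $m_0,\dots,m_3$, starting with these two. By unimodularity, the ratios
$z_i=c_{m_i}\bx^{m_i}/c_{m_0}\bx^{m_0}$ are coordinates on $T$. The function $G=g_c/c_{m_0}\bx^{m_0}$ satisfies
\[
G=1+z_1+z_2+z_3+O(|t|^\eta),\qquad z_1\frac{\partial G}{\partial z_1}=z_1+O(|t|^\eta),\qquad\tfrac1{34}\le|z_1|\le1 .
\]
So the surface is smooth at $\bx$, and
\[
\omega_c\,=\,\pm\frac{d\log z_2\wedge d\log z_3}{(2\pi i)^2\,c_{m_0}\bx^{m_0}\,\bigl(z_1+O(|t|^\eta)\bigr)} .
\]
Here $|c_{m_0}\bx^{m_0}|$ is comparable to $e^{-LF(\xi)}$. The point $\xi$ is within $O(1/L)$ of the $2$-cell dual to $m_0m_1$, and the
projection to $(z_2,z_3)$ has bounded degree. Hence the contribution of this cell to the integral has density at most a constant times
$L^2e^{-2\kappa L\dist(\xi,Q)}$ with respect to area on the cell. It follows that the integral is finite, and that the cells which are
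not facets of $Q$ contribute $o(L^2)$. The $\varepsilon$-neighborhood of the edges of $Q$ contributes $O(\varepsilon L^2)$.

Over a compact subset of the relative interior of a facet, relabel so that $m_0=0$. The equation is $1+z_1+o(1)=0$, so the surface is a graph
over $(z_2,z_3)$, and $\omega_c=\pm(1+o(1))(2\pi i)^{-2}d\log z_2\wedge d\log z_3$. The density is thus $(1+o(1))\,4L^2/(2\pi)^2$ per unit lattice
square. Such a square has normalized area $2$, and the formula follows.

No variable divides $f_c$, because $0$ is interior to the Newton polytope of $g_c$. So $X_{c(t)}\cap T$ is dense and the surface is reduced.
Being square integrable, the generator $\omega_c$ extends holomorphically to a resolution. Therefore the surface is normal with rational
singularities \cite{Lau}. Rational singularities of surfaces in $\PP^3$ are rational double points.
\end{proof}

Let $\cU\subset\CC^A$ be a small polydisc around $0$. We shall shrink it several times. Let $\cU^\circ\subset\cU$ be the locus of quartic
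K3 surfaces. Its complement is analytic of codimension at least two, since the discriminant is irreducible and its general point is a
quartic with one node.

Choose a basis $\nu^1,\dots,\nu^{34}$ of $\ZZ^A$, with positive entries, that has two properties. The polytopes $Q_{\nu^i}$ are simple with $34$
facets and share a normal fan. Moreover, the same monomial of the discriminant of $f_c$ has strictly smallest $\nu^i$-weight for every $i$. These
conditions can be met on an open cone, and every open cone contains a lattice basis. The substitution
\begin{equation}\label{eq:family}
c_m\,=\,-\prod_i t_i^{\,\nu^i_m}
\end{equation}
gives a family of smooth quartics over a product of small punctured discs. For each positive integer combination $\nu$ of the $\nu^i$, this
family contains the \emph{test arc} $c_m=-t^{\nu_m}$. By Lemma~\ref{lem:34}, it has a smooth tropicalization. All inequalities \eqref{eq:K} are
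strict for $\nu|_E$.

\begin{lemma}\label{lem:delta}
The quartics in $\cU^\circ$ carry a monodromy invariant primitive isotropic class $\delta\in\Lambda$, and $\omega_c\cdot\delta\to1$ as $c\to0$.
\end{lemma}

\begin{proof}
The compact torus $T_1=\{|\bx|=1\}$ is disjoint from $X_c$ for all $c\in\cU$. For smooth $X_c$, the tube map identifies $H_2(X_c,\ZZ)/\ZZ H$ with
$H_3(\PP^3\setminus X_c,\ZZ)$. Let $\delta$ correspond to $T_1$. This class is invariant, and
$\omega_c\cdot\delta=(2\pi i)^{-3}\int_{T_1}d\log\bx/g_c$ tends to $1$. We check the other properties on a test arc, with $t>0$ small.

Use the coordinates $z_i$ over a facet of $Q_\nu$ from the last proof. Fixing $|z_2|$ and $|z_3|$ defines a two-torus $\gamma\subset X_c\cap T$. It is
disjoint from its nearby copies and from the coordinate planes, so $\gamma^2=\gamma\cdot H=0$. Its tube is the difference of the three-tori
$|z_1|=1/2$ and $|z_1|=2$. The first is homotopic to $T_1$ inside the set where the term $1$ of $g_c$ dominates the sum of all others. On the second,
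a quartic monomial that omits one variable dominates. Letting that variable shrink to zero shows that this torus bounds in $\PP^3\setminus X_c$.
Hence $\delta=\pm\gamma$ is an isotropic class in $\Lambda$.

All $c_m$ are negative. So the positive real points with $g_c\ge0$ form a convex body in logarithmic coordinates, with boundary in $X_c$.
This relative cycle meets $T_1$ transversally in one point, and $\delta$ is primitive. The statements extend to $\cU^\circ$ by simultaneous resolution.
\end{proof}

\begin{proposition}\label{prop:test}
There is an isometry $N_\delta\simeq N$ under which the test arc with exponent $\nu$ has $\lambda=\nu|_E$, for every $\nu$.
\end{proposition}

\begin{proof}
The monodromy of \eqref{eq:family} is a homomorphism $\rho:\ZZ^A\to N_\delta\rtimes O(N_\delta)$. By Lemma~\ref{lem:arc}, applied to the test arcs, a subgroup
of finite index acts by translations. These define a linear map $\lambda:\QQ^A\to N_\delta\otimes\QQ$. Lemmas~\ref{lem:arc}, \ref{lem:volume},
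\ref{lem:delta} and Proposition~\ref{prop:area} give
$\lambda(\nu)^2=\Area(Q_\nu)=(\nu|_E)^2$ for all test arcs. Hence the quadratic forms $\lambda(\nu)^2$ and $(\nu|_E)^2$ agree on $\QQ^A$. They have rank
$19$, so $\lambda$ is surjective and its kernel is their radical. Each $\rho(\nu)$ commutes with translations that span $N_\delta\otimes\QQ$, so it is
itself a translation. Thus $\lambda$ is integral, and it induces an isometric embedding $N\to N_\delta$. Both lattices have discriminant $4$.
\end{proof}

We fix this isometry and continue $\tau$ from the test arcs to a multivalued function on $\cU^\circ$. The test arcs see only the interior of one chamber.
The next result controls the periods of \emph{all} quartic K3 surfaces near $xyzw$.

\begin{proposition}\label{prop:confine}
If $\cU$ is small enough, then $\im\tau\in\Omega$ on $\cU^\circ$, and the monodromy group lies in $N\rtimes W$. For every arc in $\cU^\circ$ that tends to
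$0$, the vector $\lambda$ of Lemma~\ref{lem:arc} lies in $\Omega$.
\end{proposition}

\begin{proof}
We first show that $q^\beta\ne1$ on $\cU^\circ$ for every short root $\beta$. Otherwise $v=\beta+k\delta\in\Lambda^*$ is orthogonal to $\omega$ for some
integer $k$. As $v^2=-1$, this vector represents the element of order two in $\Lambda^*/\Lambda$. So $C=v+H/2$ is an integral algebraic class, with
$C^2=0$ and $C\cdot H=2$. By Riemann--Roch it moves. The quartic is then covered by curves of degree at most two, which is impossible for a K3 surface.

Let $\beta$ run over the short roots, and $\mu$ over the nonzero vectors of $N$ in the closed positive cone. Put
\[
\psi\,=\,\max\Bigl\{\ \max_\beta\ \log\Bigl|\frac{q^\beta}{(1-q^\beta)^2}\Bigr|,\ \ \max_\mu\ \log|q^\mu|\ \Bigr\}.
\]
When $\im\tau$ ranges over a compact set, only finitely many $\beta$ and $\mu$ have their product with $\im\tau$ in a given bounded interval. So $\psi$ is
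locally a maximum of finitely many terms. It is invariant under $N\rtimes O^+(N)$. Hence it is a single-valued continuous plurisubharmonic function on
$\cU^\circ$. Plurisubharmonic functions extend across analytic sets of codimension two \cite{GR}, so $\psi$ extends to $\cU$.

Along a test arc, $\im\tau=(L/2\pi)(\nu|_E+o(1))$ with $\nu|_E$ interior to $\cK$. Thus $\psi\to-\infty$ along that arc. The submean inequality on the arc
gives $\psi(0)=-\infty$. By upper semicontinuity,
\begin{equation}\label{eq:psi}
\psi(c)\to-\infty\qquad\text{as }c\to0\text{ in }\cU .
\end{equation}
If $\im\tau$ lies on a short mirror, then $|q^\beta|=1$ and $\psi\ge-\log4$. After shrinking $\cU$ this never happens. Since $\cU^\circ$ is connected,
$\im\tau$ stays in $\Omega$. The monodromy group is generated by Picard--Lefschetz reflections, because $\cU$ is simply connected. They fix $\delta$, so their
linear parts are reflections in long roots. These preserve $\Omega$, and hence they lie in $W$.

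For an arc that tends to $0$, the vector $\lambda$ is in the closure of $\Omega$. If it were not in $\Omega$, then it would be orthogonal to some $\beta$ or
$\mu$ as above. Then $q^\beta$ or $q^\mu$ would have a finite nonzero limit, contrary to \eqref{eq:psi}.
\end{proof}

\section{Tate uniformization}\label{sec:tate}

The action of $W$ on $N$ lifts to $\ZZ^E$ by $s_m(\lambda)=\lambda+r_m(\lambda)e_m$. So $W$ acts on the torus $(\CC^*)^E$. This action commutes with the
action $b_m\mapsto\theta^m b_m$ of $\theta\in T$. Both groups preserve the domain
\[
\cB\,=\,\bigl\{\,b\in(\CC^*)^E\,:\,\text{the class of }-\log|b|\text{ lies in }\Omega\,\bigr\}.
\]
We say that $b=\exp(2\pi i\tilde\tau)$ is a \emph{lift} of $\tau\in N_\RR+i\Omega$ if $\tilde\tau\in\CC^E$ represents $\tau$. The lifts of $\tau$ form one
$T$-orbit. Sending $b$ to the period point of $\tau$ defines a holomorphic map $\cB\to\cF_4$.

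Let $O_m$ be the $W$-orbit of the linear form $\epsilon_m:\lambda\mapsto\lambda_m$. The \emph{fundamental orbit sums} are
\[
S_m(b)\,=\,\sum_{\mu\in O_m}b^\mu\,=\,b_m+b_m^{-1}\prod_{n\sim m}b_n+\cdots\qquad(m\in E).
\]
Their convergence is standard \cite{Kac,Loo80}. We include the argument, since our roots are linearly dependent.

\begin{lemma}\label{lem:sums}
The map $S=(S_m):\cB\to\CC^E$ is holomorphic, $W$-invariant and $T$-equivariant. Let $b\in(\KK^*)^E$, and suppose that the class of $\lambda=\val(b)$ lies in
$\cK\cap\Omega$. Then $\sum_{\mu\in O_m}|b(t)^\mu|=O(|t|^{\lambda_m})$, and
\[
\val S_m(b)\,\ge\,\lambda_m,\qquad\text{with equality if }r_m(\lambda)>0 .
\]
\end{lemma}

\begin{proof}
The form $\epsilon_m$ is a fundamental weight. Applying a reduced word to it shows that every other $\mu\in O_m$ can be written as
$\epsilon_m+\sum_n k_n r_n$ with integers $k_n\ge0$ and $k_m\ge1$; see \cite[Chapter 3]{Kac}. Over the interior of $\cK$, the series is therefore dominated by a
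product of geometric series. The set of vectors $-\log|b|$ for which it converges absolutely is convex and $W$-invariant, so it contains the preimage of
$\Omega$. The $r_n$ are relations, and this gives the $T$-equivariance.

For $\lambda\in\cK$ we have $\mu(\lambda)\ge\lambda_m+r_m(\lambda)$ whenever $\mu\ne\epsilon_m$. This proves the claim on valuations. For the bound, write
$-\log|b(t)|=(L-L_0)\lambda+(L_0\lambda+O(1))$. If $L_0$ is large and fixed, then the last summand stays in a compact subset of the preimage of $\Omega$.
\end{proof}

We give the variable $c_n$ the \emph{weight} $n\in M$. The following theorem says that the orbit sums of the periods can replace the coefficients of
the $22$ monomials in $E$.

\begin{theorem}\label{thm:unif}
If $\cU$ is small enough, then there is a holomorphic map $\Phi:\cU\to\CC^E$ such that:
\begin{enumerate}[(a)]
\item For $c\in\cU^\circ$, the period $\tau$ of $X_c$ has a lift $b\in\cB$ with $S(b)=\Phi(c)$. Near a smooth quartic, $b$ can be chosen holomorphic in $c$.
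\item All monomials of the power series $\Phi_m$ have weight $m$, and its linear part is a nonzero multiple of $c_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the divisors.}
Let $c_0\in\cU^\circ$. Quartics induce versal deformations of the singularities of $X_{c_0}$ \cite{BW}. By simultaneous resolution \cite{Bri}, a neighborhood
$V$ of $c_0$ has a smooth connected ramified Galois cover $\widetilde V$ on which $\tau$ is holomorphic and equivariant. Its group $W_0$ is generated by the reflections
in the vanishing cycles, and it fixes $\tau(c_0)$. Such a reflection has the form $\tau\mapsto\tau+(\tau\cdot\alpha+k)\alpha$ with $k\in\ZZ$. The mirror of
$\alpha$ contains $\im\tau(c_0)\in\Omega$, so $\alpha=g(e_m)$ for some $g\in W$. The same formula, with $g(e_m)\in\ZZ^E$, lifts the reflection to $\CC^E$. These
lifts fix every representative of $\tau(c_0)$, and so they generate a copy of $W_0$.

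Choose a holomorphic representative $\tilde\tau:\widetilde V\to\CC^E$, and make it equivariant by averaging over $W_0$. For $b=\exp(2\pi i\tilde\tau)$, the
function $S_m(b)$ is invariant, so it is holomorphic on $V$. It is not identically zero, because the period map is open. Any other choice of marking and of
equivariant lift changes $b$ by an element of $W$ and a holomorphic map to $T$, by Proposition~\ref{prop:confine}. This multiplies $S_m(b)$ by a unit.
Hence the zeros of $S_m(b)$ define a divisor $Z_m$ on $\cU^\circ$. For each relation $\ell\in N^*$, the product $S^\ell=\prod S_m(b)^{\ell_m}$ is a
single-valued meromorphic function on $\cU^\circ$, with divisor $\sum\ell_mZ_m$.

\emph{Step 2: their equations.}
By the Remmert--Stein theorem, $Z_m$ extends to $\cU$. Let $\Phi_m$ be an equation for it. The compact torus $T_1$ acts on $\cU$, and $\tau$ is locally constant
along its orbits. So $Z_m$ and $S^\ell$ are invariant. We have $\Phi_m(\theta c)=a(\theta,c)\Phi_m(c)$ with a unit $a$, and $\chi(\theta)=a(\theta,0)$ is a
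character of $T_1$. The average of $\chi(\theta)^{-1}\Phi_m(\theta c)$ is again an equation for $Z_m$ near $0$. Thus we may assume that each $\Phi_m$ is an
eigenfunction of $T_1$.

The ratio $\Phi^\ell/S^\ell$ is a unit on $\cU^\circ$, and hence on $\cU$ by Hartogs' theorem. It is an eigenfunction that does not vanish at $0$, so it is
invariant. This defines a homomorphism from $N^*$ to the invariant units. It extends to $\ZZ^E$, in which the relations form a direct summand. After dividing the
$\Phi_m$ by the resulting units, we have
\begin{equation}\label{eq:ratios}
\Phi^\ell=S^\ell\qquad\text{for all }\ell\in N^* .
\end{equation}
On each $V$ as in Step 1, the units $\Phi_m/S_m(b)$ now define a holomorphic map to $T$. Multiplying $b$ by this map proves (a).

\emph{Step 3: the linear parts.}
There is an open subcone of exponents $\nu$ of test arcs on which each $\Phi_m$ has a fixed unique monomial $c^{k_m}$ of smallest $\nu$-degree. Along these arcs,
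$\val S^\ell=\sum\ell_m\nu_m$ by Proposition~\ref{prop:test} and Lemma~\ref{lem:sums}. So \eqref{eq:ratios} gives $\sum_m\ell_m(k_m-e_m)=0$ in $\ZZ^A$ for every
relation $\ell$. Fix $n\in A$. It follows that the $n$-th entry of $k_m-e_m$ is a linear function of $m\in E$. This function is nonnegative on
$E\setminus\{n\}$. That set positively spans $M_\RR$, as it contains all vertices or all edge midpoints of $\Delta$. So the function is zero, and $k_m=e_m$.
Thus $c_m$ occurs in the eigenfunction $\Phi_m$, which proves (b).
\end{proof}

By part (b), the map $c\mapsto(\Phi(c),c|_{A\setminus E})$ is invertible near $0$. Let $\Psi$ be its inverse, defined on a polydisc of radius $\varepsilon$ in
$\CC^E\times\CC^{A\setminus E}=\CC^A$. The series $\Psi_m$, for $m\in A$, again have the properties in (b). They recover a quartic from its periods.

\begin{proposition}\label{prop:inverse}
Let $X$ be a maximally degenerate quartic K3 surface over $\KK$. Suppose that its tropical period is represented by a vector $\lambda\in\QQ^E$ in $\cK$ with
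positive entries. Then there is $b\in(\KK^*)^E$ with $\val(b)=\lambda$ and the following property. For every $d\in\KK^{A\setminus E}$ whose entries have positive
valuation, $X$ is projectively equivalent to $X_c$, where $c=\Psi(S(b),d)$.
\end{proposition}

\begin{proof}
Let $\cB'$ be the set of complex pairs $(b,d)$ with $b\in\cB$, all $\sum_{\mu\in O_m}|b^\mu|<\varepsilon$, and all $|d_n|<\varepsilon$. The conditions on
$\log|b|$ are convex, so $\cB'$ is a connected manifold. Remove the pairs for which $b$ maps into the hyperelliptic or unigonal divisor. The remainder is still
connected, and it has two holomorphic maps to the GIT quotient. One sends $(b,d)$ to the quartic whose period point is the image of $b$. The other sends it to
the quartic with coefficients $\Psi(S(b),d)$, which is semistable because it is close to $xyzw$.

Take a point $c_0$ with small $t$ on a test arc from Step 3 above. Along that arc, the lift $b$ in Theorem~\ref{thm:unif}(a) has valuation $\nu|_E$. By
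Lemma~\ref{lem:sums}, the holomorphic map $c\mapsto(b(c),c|_{A\setminus E})$ sends a neighborhood of $c_0$ into $\cB'$. It has the left inverse $\Psi(S(b),d)$, so its
image is open. Our two maps agree on this image, and hence everywhere.

Now mark $X$ so that Lemma~\ref{lem:arc} produces the class of $\lambda$. This class lies in $\Omega$. Lift $\tau(t)$ to $b\in(\KK^*)^E$ with valuation $\lambda$.
By Lemma~\ref{lem:sums}, we have $(b(t),d(t))\in\cB'$ for small $t$. So $X$ and $X_c$ define the same $\KK$-point of the GIT quotient. Since $X$ is stable and
$\KK$ is algebraically closed, they lie in the same orbit.
\end{proof}

\section{Periods of K3 polytopes}\label{sec:proofs}

It remains to compare the tropical period with a bounded region. We do this with no assumption on the subdivision or on the leading coefficients.

\begin{proposition}\label{prop:compare}
Let $X_c$ be a quartic K3 surface over $\KK$ whose tropicalization has a bounded region $Q$. Then $X_c$ is maximally degenerate, and its tropical period has a
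representative $\lambda\in\QQ^E$ in $\cK$ with $Q\subseteq Q_\lambda$. We have $\Area(Q)\le\lambda^2$, with equality if and only if $\lambda=\lambda_Q$.
\end{proposition}

\begin{proof}
Scale the variables so that $c(t)\to0$. By Proposition~\ref{prop:confine}, the surface is maximally degenerate, and its period lifts to some $b\in(\KK^*)^E$ whose
valuation has class in $\Omega$. By Theorem~\ref{thm:unif}(a), the vectors $\Phi(c(t))$ and $S(b(t))$ lie in the same $T$-orbit for each small $t$. We may act on $b$ by $W$,
and so assume that the class of $\val(b)$ is in $\cK$. The vectors $\Phi(c)$ and $S(b)$ in $\KK^E$ have the same support. The ratios of their nonzero entries define
a homomorphism from a subgroup of $M$ to $\KK^*$. It extends to $M$ because $\KK^*$ is divisible. After rescaling $b$ by this point of $T(\KK)$, we have
$S(b)=\Phi(c)$. Put $\lambda=\val(b)$.

Extend $\lambda_Q$ to $A$ by the same formula, so that $\val(c_n)\ge\lambda_Q(n)$. A monomial $c^k$ of $\Phi_m$ has $\sum k_nn=m$. By sublinearity, its valuation is at
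least $\lambda_Q(m)$. Lemma~\ref{lem:sums} now gives
\[
\lambda_m\,=\,\val\Phi_m(c)\,\ge\,\lambda_Q(m)\qquad\text{for all }m\in E\setminus J(\lambda).
\]
Write $\lambda_Q-\lambda=D-D'$, where $D,D'\in\RR^E$ are nonnegative with disjoint supports. Then $D$ is supported on $J(\lambda)$, so $\lambda\cdot D=0$. All
$r_m(\lambda_Q)$ are nonnegative, and therefore
\[
D^2\,=\,\lambda_Q\cdot D+D'\cdot D\,\ge\,0 .
\]
The form is negative definite on $\RR^{J(\lambda)}$. Hence $D=0$, which means that $Q\subseteq Q_\lambda$.

By Proposition~\ref{prop:area},
\[
\lambda^2-\Area(Q)\,=\,\sum_{m\in E}D'_m\,\bigl(r_m(\lambda)+r_m(\lambda_Q)\bigr)\,\ge\,0 .
\]
If equality holds, then $r_m(\lambda)=r_m(\lambda_Q)=0$ on the support of $D'$. So $D'$ is supported on $J(\lambda)$ and has square zero, and thus $D'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
In the situation of (a), Lemma~\ref{lem:volume} shows that we have a quartic K3 surface. Scale the variables so that $c(t)\to0$. Lemmas~\ref{lem:arc},
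\ref{lem:volume} and \ref{lem:delta} give $\lambda^2=\Area(Q)$, so $\lambda=\lambda_Q$ by Proposition~\ref{prop:compare}. Part (b) follows from (a) and
Proposition~\ref{prop:chamber}, since $\lambda_Q\in\cK$ and translating $Q$ adds a linear function to $\lambda_Q$. Part (c) is Proposition~\ref{prop:schottky} together
with Example~\ref{ex:outside}.

The polytopes in (d) exist by Proposition~\ref{prop:schottky}. Let $Q=Q_\nu$ be any of them. It is simple with $34$ facets. After a translation, $\nu$ is
positive and we may take $\lambda=\nu|_E$. Apply Proposition~\ref{prop:inverse} with $d_n=t^{\nu_n}$. All $r_m(\lambda)$ are positive, so the vector $(S(b),d)$ has valuation
$\nu$, by Lemma~\ref{lem:sums}. A monomial of $\Psi_m$ with exponent $k$ then has valuation $\sum k_n\nu_n\ge\nu_m$. Equality forces every $n$ with $k_n>0$ into the normal
cone of the facet $m$. So it holds only for the linear term. Hence $\val(c)=\nu$. By Lemma~\ref{lem:34}, the tropicalization of $X_c\simeq X$ is smooth, with K3
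polytope $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Proposition~\ref{prop:compare} shows that (i) implies (ii), and that every bounded region lies in a copy of $Q_\lambda$. If (ii) holds, then $\lambda$ has a
positive rational representative. Proposition~\ref{prop:inverse} with $d=0$ gives a Tate form $c=\Psi(S(b),0)$, so (iii) holds. The region of $xyzw$ for a Tate
form contains a neighborhood of the origin. Since $X$ is stable, the Hilbert--Mumford criterion puts $0$ in the interior of the Newton polytope of $g_c$. So that region
is bounded, and (iii) implies (i).

Let $Q$ be the bounded region for $c=\Psi(S(b),0)$. We have $\val S_n(b)\ge\lambda_n\ge\lambda_{Q_\lambda}(n)$, and all monomials of $\Psi_m$ have weight $m$. Hence
$\val(c_m)\ge\lambda_{Q_\lambda}(m)$, that is, $Q\supseteq Q_\lambda$. As $Q$ also lies in a copy of $Q_\lambda$, the two polytopes are equal.

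Finally we prove uniqueness. The orbit of $[xyzw]$ is closed in the semistable locus \cite{Shah}, and its stabilizer in $\mathrm{PGL}(4)$ is $T\rtimes S_4$. The tangent space to
the orbit is spanned by the twelve monomials in $A\setminus E$. By Luna's slice theorem \cite{Luna}, the map from $\CC^E/\!/(T\rtimes S_4)$ to the GIT quotient is \'etale
at the origin. So two Tate forms of $X$ have the same image in $\CC^E/\!/(T\rtimes S_4)$. Their orbits under $T\rtimes S_4$ are closed, because $0$ is interior to
their Newton polytopes. Hence these orbits coincide.
\end{proof}

Theorem~\ref{thm:1} does not decide which individual quartics with period on the boundary of $\cS$ have a smooth tropicalization. For those that have a K3 polytope, as for all
others in part (a), the polytope also controls the singularities studied in \cite{BPS} and the size of a semistable model.

\begin{corollary}
Let $X$ be a quartic over $\KK$ with a smooth tropicalization and K3 polytope $Q$. The root system of the singularities of $X$ embeds into the root system with Dynkin
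diagram $J(\lambda_Q)$. Every Kulikov model of $X$ over the disc with coordinate $t^{1/k}$ has $k^2\Area(Q)$ triple points.
\end{corollary}

\begin{proof}
After a base change, the classes of the exceptional curves are monodromy invariant. So they are orthogonal to $\delta$ and to $\lambda_Q\in\cK\cap\Omega$, and they map
isometrically to roots of $N$ in $\lambda_Q^\perp$. The number of triple points is the square of the monodromy invariant \cite{FS}, which is $k\lambda_Q$ for the
coordinate $t^{1/k}$.
\end{proof}

\end{document}
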